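\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\cN{\mathcal N}
\def\vol{\operatorname{vol}}
\def\con{\operatorname{con}}
\def\conv{\operatorname{conv}}
\def\diam{\operatorname{diam}}

\begin{document}

\title{On the exact exponent in the Erd\H{o}s--Szekeres problem for regular point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P\subset\RR^d$ be a $\gamma$-regular set of $n$ points, that is, a discrete Ahlfors regular set of dimension $1/\gamma\in(1,d]$. Such a set is known to contain $\Omega(n^{(1-\gamma)/(1+\gamma)})$ points in convex position. We determine, for all $d$ and $\gamma$, the exact exponent $\alpha(\gamma)$: every such set contains $n^{\alpha(\gamma)-o(1)}$ points in convex position, and some such sets in general position contain only $O(n^{\alpha(\gamma)}\ln^d n)$. In particular,
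$$
\alpha(\gamma)=\frac{1-\gamma}{2-\gamma}\qquad{\rm for}\quad 1/2\le\gamma<1 .
$$
The earlier exponent is exact if and only if $1/\gamma$ is an integer.
\end{abstract}

\section{Introduction.}

{\bf 1.1} Let $P$ be a set of $n$ points in $\RR^d$. A subset $Q\subseteq P$ is in {\sf convex position} if each of its points is a vertex of $\conv Q$. We denote by $\con(P)$ the largest size of such a subset. The set $P$ is in {\sf general position} if any $d+1$ or fewer of its points are affinely independent.

In 1935, Erd\H{o}s and Szekeres [ES] proved that $\con(P)\ge c\ln n$ for planar sets in general position. The order $\ln n$ cannot be improved (see [Su] for the sharp constant). Much more is true when the distances in $P$ are restricted.\\

{\bf Definition 1.} {\it The {\sf spread} of $P$ is the ratio of the largest to the smallest distance between two points of $P$.}\\

The smallest possible order of the spread is $n^{1/d}$. For planar sets of spread $O(n^{1/2})$, Alon, Katchalski and Pulleyblank [AKP] obtained a polynomial lower bound for $\con(P)$. In 1992, Valtr [Va] showed that the exact order is $n^{1/3}$. For sets of spread $O(n^{1/d})$ in $\RR^d$, the exact order is $n^{(d-1)/(d+1)}$; see Bukh and Dong [BD], and also Dumitrescu and T\'oth [DT].

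A set of spread $n^{\gamma}$ with $\gamma>1/d$ is a discrete analog of a set of dimension $1/\gamma$. We are interested in the sets which have this dimension at every scale. We understand regularity in the two-sided sense of Ahlfors and David.\\

{\bf Definition 2.} {\it Let $P$ be scaled so that its smallest distance is $1$. The set $P$ is $\gamma$-{\sf regular} with constant $K$ if}
\begin{equation}\label{reg}
K^{-1}r^{1/\gamma}\le\#\{x'\in P\;:\;|x'-x|\le r\}\le Kr^{1/\gamma}
\quad{\rm for}\;\; x\in P,\;\;1\le r\le\diam P .
\end{equation}

The spread of such a set has order $n^\gamma$. Sets of spread $O(n^\gamma)$ with $1/d<\gamma<1$ were recently studied in [NR]. For regular sets, [NR, Theorem 8] gives
\begin{equation}\label{old}
\con(P)=\Omega\big(n^{(1-\gamma)/(1+\gamma)}\big).
\end{equation}
For $\gamma=1/d$ this is the exact order mentioned above. For $1/d<\gamma<1$ no corresponding upper bound was known. It is posed in [NR] as an open problem to construct, for every $d\ge2$ and every such $\gamma$, regular sets with no large subset in convex position.

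Here we give such a construction and prove that its exponent is the best possible. Unless $1/\gamma$ is an integer, this exponent is larger than the one in (\ref{old}). The reason is that a convex surface meets a set of fractional dimension only in a small part of its area, and all of its curvature can be spent on that part.

The notation and the tools are collected in Section 2. The theorems are formulated in Section 3 and proved in Section 4.

\section{Definitions and auxiliary results.}

{\bf 2.1 Notation.} For $d\ge 2$ and $1/d\le\gamma<1$ we write
$$
s=1/\gamma=k+\sigma,\qquad{\rm where}\quad k\in\{1,\dots,d-1\},\quad 0<\sigma\le1 .
$$
We put
$$
\kappa=\frac{k-1}{2}+\frac{\sigma}{1+\sigma},\qquad \sigma_0=\frac{k-1}{k+1}.
$$
For $0<\delta<1$ let
\begin{equation}\label{hrho}
h=\delta^{s/(1+\kappa)},\quad \rho=h^{1/(1+\sigma)},\qquad{\rm so\; that}\qquad
\delta^{-s}h=h^{-\kappa}=h^{-(k-1)/2}\rho^{-\sigma}.
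\end{equation}
Direct computation shows that $s>1+\kappa$ and that
\begin{equation}\label{equiv}
\sigma\ge\sigma_0\quad\Longleftrightarrow\quad\delta\le\rho\quad\Longleftrightarrow\quad h\le\delta^{2k/(k+1)}.
\end{equation}

The symbols $\ll$ and $\asymp$ have their usual meaning, with constants independent of $n$ and $\delta$. We denote by $B$ the closed unit ball of $\RR^k$. A point of $\RR^{k+1}$ is written as $x=(u,y)$, with {\sf base point} $u\in\RR^k$ and {\sf height} $y\in\RR$. A {\sf dyadic number} is an integer power of $2$. For a dyadic number $r$, an $r$-{\sf cube} is a half-open cube of the grid with step $r$, and $N_r(Y)$ is the number of $r$-cubes which meet $Y$.

For an ellipsoid $S\subset\RR^k$ with center $z$, we denote by $\|\cdot\|_S$ the norm with unit ball $S-z$, and by $2S$ the concentric ellipsoid of double size.

For $\delta=2^{-m}$ and $0<\tau\le1$, we define the Cantor set
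$$
A(\tau,\delta)=\Big\{\sum_{i=1}^m a_i2^{-i}\;:\;a_i\in\{0,1\},\;\; a_i=0\;\;{\rm if}\;\;\lfloor i\tau\rfloor=\lfloor(i-1)\tau\rfloor\Big\}.
$$
If $\delta\le w\le r\le1$ are dyadic and an $r$-interval $I$ meets $A(\tau,\delta)$, then
\begin{equation}\label{cantor}
\tfrac12(r/w)^{\tau}\le N_w\big(I\cap A(\tau,\delta)\big)\le2(r/w)^{\tau}.
\end{equation}

{\bf 2.2 Convex sets.}\\

{\bf Theorem A.} ([Br]; see also [Du]) {\it For $0<\eta<1/2$ there is a family $\cN_\eta$ of nonempty compact convex subsets of $[0,1]^k$ such that every nonempty compact convex subset of $[0,1]^k$ is within Hausdorff distance $\eta$ of a member of $\cN_\eta$, and $\ln\#\cN_\eta\ll\eta^{-(k-1)/2}$ if $k\ge2$.}\\

For $k=1$ we can obviously take $\#\cN_\eta\ll\eta^{-2}$.\\

{\bf Theorem B.} ([AHA]) {\it Let $u_1,\dots,u_l\in\RR^k$ be distinct, and let $a_1,\dots,a_l$ be positive numbers with sum $1$. There are real numbers $w_1,\dots,w_l$ such that for each $i$}
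$$
\vol\{p\in[0,1]^k\;:\;p\cdot u_i-w_i\ge p\cdot u_j-w_j\;\;{\rm for\; all}\;\; j\}=a_i .
$$

{\bf Theorem C (John).} (see [Sc]) {\it For every convex body $G\subset\RR^k$ there are a point $p$ and an ellipsoid $E$ centered at the origin with $p+E\subseteq G\subseteq p+kE$.}\\

For nonempty compact convex subsets $C$ of a fixed ball in $\RR^k$, put
$$
\Phi(C)=\vol(C+B)^{1/k},\qquad C^{(\eta)}=\{u\;:\;u+2\eta B\subseteq C\}.
$$
We need the following standard facts (see [Sc]). The function $\Phi$ is bounded, monotone, and Lipschitz in the Hausdorff metric. By the Brunn--Minkowski inequality, it is concave under Minkowski combinations. By Steiner's formula and the monotonicity of intrinsic volumes,
\begin{equation}\label{steiner}
\vol C'-\vol C\le\vol(C'+B)-\vol(C+B)\ll\Phi(C')-\Phi(C)\qquad{\rm for}\quad C\subseteq C'.
\end{equation}
Further, $\vol((C+\eta B)\setminus C^{(\eta)})\ll\eta$ for $\eta\le 1$. Finally, comparing support functions, we see that
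\begin{equation}\label{cancel}
C\subseteq C'+\eta B\quad\Longrightarrow\quad C^{(\eta)}\subseteq{\rm int}\,C' .
\end{equation}

We also use Chernoff's inequality. If $Z$ is a sum of independent random variables with values in $\{0,1\}$, then $\EE e^Z\le e^{2\EE Z}$, and so
\begin{equation}\label{chernoff}
\PP(Z\ge2\EE Z+t)\le e^{-t}.
\end{equation}

{\bf 2.3 Auxiliary results.} A finite set $Q$ is {\sf weakly convex} if none of its points is an interior point of $\conv Q$. Sets in convex position are weakly convex, and so are subsets of weakly convex sets. An interior point remains interior under small perturbations. Hence, after a sufficiently small perturbation of a finite set, every weakly convex subset comes from a weakly convex subset of the original set.

The first lemma uses heights in the manner of Horton [Ho]. Related perturbations appear in [Va], [KV] and [BD].\\

{\bf Lemma 1.} {\it Let $P\subset\RR^e$ be a set of $n\ge2$ points in general position. There is a function $z:P\to\RR$ such that, for each $\eta>0$, every weakly convex subset of $\{(p,\eta z(p)):p\in P\}\subset\RR^{e+1}$ has at most $2+2\lceil\log_2n\rceil\con(P)$ points.}\\

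{\bf Proof.} We may take $\eta=1$. For every $Q\subseteq P$ and every $p\in Q$ interior to $\conv Q$, fix a convex combination $p=\sum_{q\in Q}\mu_qq$ with all $\mu_q>0$. Let $\mu\in(0,1]$ be a lower bound for all these coefficients, and let $\epsilon=\mu/4$. Label the points of $P$ by distinct binary words $(a_i(p))$ of length $l=\lceil\log_2n\rceil$, and put $z(p)=\sum_{i=1}^l a_i(p)\epsilon^i$.

Suppose that the lift of $Q$ is weakly convex. Call $p\in Q$ {\it lower} ({\it upper}) if $(p,z(p))$ is the lowest (highest) point over $p$ in the convex hull of the lift. By general position, $p$ is either a vertex or an interior point of $\conv Q$. In the first case it is both lower and upper. In the second case it is lower or upper, by weak convexity.

Let $Q'$ be a set of at least two lower points, and let $i$ be the first position in which their words are not all equal. Split $Q'=Q'_0\cup Q'_1$ according to the digit $a_i$. If some $p\in Q'_1$ were interior to $\conv Q'$, we would have
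$$
\sum_{q\in Q'}\mu_qz(q)-z(p)\le-\mu\epsilon^i+2\epsilon^{i+1}<0 ,
$$
and $p$ would not be lower. Hence $Q_1'$ is in convex position. Repeating this argument with $Q'_0$, we find at most $1+l\con(P)$ lower points. The upper points are treated in the same way. \qed\\

The second lemma is the main step of the lower bound. It belongs to the circle of ideas around cap coverings [ELR], [BL]. The sorting of the pieces by volume follows [AFM], and property (b) is the usual estimate for a section of a solution of the Monge--Amp\`ere equation (see [Gu]).\\

{\bf Lemma 2.} {\it There is a constant $C_0=C_0(k)\ge1$ with the following property. Let $S\subset\RR^k$ be an ellipsoid, $V\subset S$ a finite set, $\nu$ a nonnegative measure on $S$ with finite support, and $0<\lambda<1/2$. Then there are a partition $V=\bigcup_iV_i$, ellipsoids $S_i\supseteq V_i$ with centers $z_i$, affine functions $g_i$, and a coloring of the indices $i$ in at most $C_0\ln(1/\lambda)$ colors, such that:
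\begin{enumerate}
\item[(a)] $C_0^{-1}\lambda^{-1/2}\|v\|_S\le\|v\|_{S_i}\le C_0\lambda^{-1}\|v\|_S$ for all $v$; if $\nu=0$, then also $\|v\|_{S_i}\le C_0\lambda^{-1/2}\|v\|_S$;
\item[(b)] $\nu(2S_i)\vol S_i\le C_0\lambda^k\nu(S)\vol S$;
\item[(c)] $|g_i|\le C_0$ on $S$;
\item[(d)] if $i\ne i'$ have the same color and $u\in V_{i'}$, then
$$g_{i'}(u)-g_i(u)\ge C_0^{-1}\lambda\,(1+\|u-z_i\|_{S_i}).$$
\end{enumerate}}

{\bf Proof.} The statement is affinely invariant, so let $S=B$. All constants in this proof depend only on $k$.

If $\nu=0$, put $\psi_0=0$. Otherwise apply Theorem B to the atoms $u_i$ of $\nu$, with $a_i=\nu(\{u_i\})/\nu(B)$, and put
$$
\psi_0(u)=\max_{p\in[0,1]^k}\Big(p\cdot u-\max_i(p\cdot u_i-w_i)\Big).
$$
The $i$th set in Theorem B is contained in the subdifferential $\partial\psi_0(u_i)$. Let $\psi(u)=\psi_0(u)+|u|^2$. This function is strictly convex, so the sets $\partial\psi(u)$ are pairwise disjoint. Moreover,
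\begin{equation}\label{MA}
\nu(\{u\})\le\nu(B)\vol\partial\psi(u)\qquad{\rm for\; all}\;\; u.
\end{equation}

For $u\in B$ define
$$
D_u(p)=\sup_v\big(\psi(u)+p\cdot v-\psi(u+v)\big),\qquad G(u)=\{p\;:\;D_u(p)\le\lambda\}.
$$
The function $D_u$ is convex and vanishes on $\partial\psi(u)$. The convex set $G(u)$ contains $\partial\psi(u)+2\sqrt\lambda B$, and is equal to it when $\nu=0$. Taking $|v|=1$, we see that $G(u)$ lies in a ball of radius $O(1)$ about the origin. By Theorem C, $p_u+E_u\subseteq G(u)\subseteq p_u+kE_u$ for some $p_u$ and $E_u$. Put
$$
|v|_u=\lambda^{-1}\max_{p\in E_u}p\cdot v,\qquad g_u(w)=\psi(u)+p_u\cdot(w-u).
$$
Then $\lambda^{-1/2}|v|\ll|v|_u\ll\lambda^{-1}|v|$, and $|v|_u\ll\lambda^{-1/2}|v|$ when $\nu=0$. Since $p_u+E_u\subseteq G(u)$, we have
\begin{equation}\label{low}
\psi(w)-g_u(w)\ge\lambda(|w-u|_u-1)\qquad{\rm for\; all}\;\; w\in\RR^k .
\end{equation}
We claim that
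\begin{equation}\label{up}
|w-u|_u\le\frac1{4k}\quad\Longrightarrow\quad\partial\psi(w)\subseteq G(u)\quad{\rm and}\quad\psi(w)-g_u(w)\le\lambda/4 .
\end{equation}
Indeed, let $p_0\in\partial\psi(u)$, $p\in\partial\psi(w)$ and $\Delta=(p-p_0)\cdot(w-u)$. Then
$$D_u(p)=\psi(u)+p\cdot(w-u)-\psi(w)\le\Delta.$$
If $\Delta>\lambda$, then $p'=p_0+\lambda\Delta^{-1}(p-p_0)$ belongs to $G(u)$, which gives the contradiction
$$\lambda=(p'-p_0)\cdot(w-u)\le2k\lambda|w-u|_u\le\lambda/2.$$
Hence $p\in G(u)$, and $\psi(w)-g_u(w)\le(p-p_u)\cdot(w-u)\le\lambda/4$. This proves (\ref{up}).

For $u,w\in B$, say that $u$ {\it covers} $w$ if $\psi(w)-g_u(w)\le3\lambda$. In this case $|w-u|_u\le4$ by (\ref{low}), and for every $p\in p_u+E_u$,
$$
D_w(p)\le\psi(w)-\psi(u)-p\cdot(w-u)+\lambda\le8\lambda .
$$
By the convexity of $D_w$, the set $G(w)$ contains a translate of $E_u/8$. Thus $E_u\subseteq8kE_w$.

Divide $V$ into $O(\ln(1/\lambda))$ groups according to the value of $\lfloor\log_2\vol E_u\rfloor$. Different groups will receive different colors, so consider one group. If $u$ covers $w$ and both are in this group, then $E_u\subseteq8kE_w$ and $\vol E_u\asymp\vol E_w$. It follows that $|\cdot|_u\asymp|\cdot|_w$.

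For $i=1,2,\dots$, choose a point $z_i$ of the group outside the earlier sets $V_1,\dots,V_{i-1}$. Put
$$
S_i=\{w\;:\;|w-z_i|_{z_i}\le1/(8k)\},\qquad g_i=g_{z_i},
$$
and let $V_i$ consist of the remaining points of the group in $S_i$. Properties (a) and (c) are clear. By (\ref{MA}) and (\ref{up}), $\nu(2S_i)\le\nu(B)\vol G(z_i)$. Since $\vol E_{z_i}\vol S_i\asymp\lambda^k$, we get (b).

Draw an arrow from $i$ to $i'\ne i$ if $z_i$ covers some point of $V_{i'}$. By (\ref{up}), $z_{i'}$ covers the same point. Hence $|\cdot|_{z_{i'}}\asymp|\cdot|_{z_i}$ and $|z_{i'}-z_i|_{z_i}\ll1$. For fixed $i$, these centers $z_{i'}$ are at mutual distances $\gg1$ in the norm $|\cdot|_{z_i}$, by their choice. So $O(1)$ arrows leave each index. We can therefore color the indices of the group in $O(1)$ colors so that no arrow joins two indices of the same color.

If $i\ne i'$ have the same color and $u\in V_{i'}$, then (\ref{low}) and (\ref{up}) give
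$$
g_{i'}(u)-g_i(u)\ge\lambda\max(3,|u-z_i|_{z_i}-1)-\lambda/4 .
$$
This implies (d). \qed

\section{Statements of results.}

With the notation of Section 2.1, let
$$
\alpha=\alpha(\gamma)=
\begin{cases}
1-\dfrac{2k}{(k+1)s}&{\rm if}\;\;\sigma\le\sigma_0,\\[3mm]
\dfrac{\kappa}{1+\kappa}&{\rm if}\;\;\sigma\ge\sigma_0 .
\end{cases}
$$
The two expressions agree for $\sigma=\sigma_0$.\\

{\bf 3.1 Regular sets without large subsets in convex position.}\\

{\bf Theorem 1.} {\it Let $d\ge2$ and $1/d\le\gamma<1$. There is a constant $K=K(d,\gamma)$ such that for every sufficiently large $n$ there exists an $n$-point set $P\subset\RR^d$ in general position which is $\gamma$-regular with constant $K$ and satisfies}
$$
\con(P)\le Kn^{\alpha(\gamma)}\ln^dn .
$$

{\bf 3.2 Arbitrary regular sets.}\\

{\bf Theorem 2.} {\it Let $d\ge2$, $1/d\le\gamma<1$, $K\ge1$ and $\epsilon>0$. There is a constant $c=c(d,\gamma,K,\epsilon)>0$ such that every $n$-point set $P\subset\RR^d$ which is $\gamma$-regular with constant $K$ satisfies}
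$$
\con(P)\ge c\,n^{\alpha(\gamma)-\epsilon}.
$$

For $1/2\le\gamma<1$ we have $k=1$ and $\alpha=\sigma/(1+2\sigma)$. This range contains the whole planar problem.\\

{\bf Corollary 1.} {\it Let $d\ge2$, $1/2\le\gamma<1$, and let $K$ be sufficiently large. The minimum of $\con(P)$ over all $n$-point sets in general position in $\RR^d$ which are $\gamma$-regular with constant $K$ is $n^{(1-\gamma)/(2-\gamma)+o(1)}$.}\\

{\bf Remark 1.} The exponent in (\ref{old}) equals $1-2/(s+1)$. We always have $2k/((k+1)s)<2/(s+1)$. Also $1+\kappa\ge(s+1)/2$, with equality only for $\sigma=1$. Hence the exponent in (\ref{old}) is exact if and only if $1/\gamma$ is an integer. For example, for $\gamma=2/3$ it is $1/5$, while $\alpha=1/4$.\\

{\bf Remark 2.} Theorem 2 does not require general position. Its proof uses both inequalities in (\ref{reg}). We make no claim about sets which satisfy only a bound on the spread, and we do not determine the factor $n^{o(1)}$.

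\section{Proof of theorems.}

\subsection{Random layers over a Cantor set. Proof of Theorem 1}

Let $m$ be the largest integer with $2^{km+\lfloor m\sigma\rfloor}\le n$. Put $\delta=2^{-m}$ and $A=A(\sigma,\delta)$, so that $n\asymp\delta^{-s}$. Divide each $\delta$-cube of $[0,1)^k$ into $8^k$ equal subcubes, and keep the $4^k$ subcubes all of whose indices are even. A {\sf site} is a set $C\times\{a\}$, where $C$ is one of the kept subcubes and $a\in A$. Since $4^k\ge2^{k+1}$, we can choose exactly $n$ sites, with at least one for each $\delta$-cube and each $a\in A$.

Let $P_0\subset\RR^{k+1}$ consist of independent uniformly distributed points, one in each chosen site. The points of height $a$ form a {\sf layer}. The smallest distance in $P_0$ is $\asymp\delta$, and by (\ref{cantor}) the set $P_0$ is $\gamma$-regular with a constant depending only on $\gamma$. For measurable $R\subset\RR^k$,
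\begin{equation}\label{intens}
\EE\,\#\big(P_0\cap(R\times\{a\})\big)\ll\delta^{-k}\vol R .
\end{equation}

{\bf Lemma 3.} {\it With probability $1-o(1)$, every subset of a layer which is in convex position has $O(\delta^{-k(k-1)/(k+1)})$ points.}\\

{\bf Proof.} This is trivial for $k=1$. Let $k\ge2$ and $\eta=\delta^{2k/(k+1)}$. By Theorem A and (\ref{cancel}), the base points of such a subset lie in $(C+\eta B)\setminus C^{(\eta)}$ for some $C\in\cN_\eta$. By (\ref{intens}), the expected number of points of a layer over this region is
$$\ll\delta^{-k}\eta=\eta^{-(k-1)/2}=\delta^{-k(k-1)/(k+1)}.$$
There are $\exp(O(\eta^{-(k-1)/2}))$ pairs $(C,a)$. It remains to apply (\ref{chernoff}) to each of them. \qed\\

{\bf Lemma 4.} {\it With probability $1-o(1)$, we have $\con(P_0)\ll n^\alpha\ln^2n$.}\\

{\bf Proof.} There are $O(\delta^{-\sigma})$ layers, so for $\sigma\le\sigma_0$ the assertion follows from Lemma 3. Let $\sigma>\sigma_0$. Take $h$ and $\rho$ from (\ref{hrho}), and put $M=h^{-\kappa}\asymp n^\alpha$. By (\ref{equiv}), the bound in Lemma 3 is $O(h^{-(k-1)/2})$. Let $\rho'$ be the dyadic number in $(\rho/2,\rho]$.

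We first define a family of regions. Take a dyadic $r\le1$ with $w:=r\rho'\ge\delta$, and an $r$-interval $I\subseteq[0,1)$. By (\ref{cantor}), $O(\rho^{-\sigma})$ of the $w$-intervals $[y,y+w)\subseteq I$ meet $A$. For each of them choose three sets $C_-,C,C_+\in\cN_h$. For $a=y+tw\in A$, $0\le t<1$, put
$$
F_a=(1-t)C+tC_+,\qquad G_a=\{u\;:\;u+tC_-\subseteq(1+t)C+4hB\}.
$$
The corresponding region is
$$
R=\bigcup_{a\in A\cap I}\big(G_a\setminus F_a^{(h)}\big)\times\{a\}.
$$
By Theorem A and (\ref{hrho}), there are $\exp(O(M\ln n))$ such regions. By (\ref{chernoff}), with probability $1-o(1)$ all of them satisfy
\begin{equation}\label{regions}
\#(P_0\cap R)\le2\,\EE\,\#(P_0\cap R)+O(M\ln n).
\end{equation}
We assume (\ref{regions}) and the conclusion of Lemma 3.

Let $Q\subseteq P_0$ be in convex position, let $[y_-,y_+]$ be the range of heights of $\conv Q$, and let $\Pi_y\subset\RR^k$ be the section of $\conv Q$ at height $y$. At most four layers in this range are at distance less than $2\delta$ from $\{y_-,y_+\}$, and they contain $O(M)$ points of $Q$. Any other layer in this range is at a distance in $[2r,4r)$ from $\{y_-,y_+\}$, for some dyadic $r\ge\delta$. Hence these layers are covered by $O(\ln n)$ dyadic intervals $I$ whose concentric triples lie in $[y_-,y_+]$. It suffices to show that each such $I$ contains the heights of $O(M\ln n)$ points of $Q$.

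Let $r$ be the length of $I$. If $r\rho'<\delta$, then $I$ contains $O(\rho^{-\sigma})$ layers, and Lemma 3 gives the bound $O(M)$. Otherwise choose $C_-,C,C_+$ within Hausdorff distance $h$ of $\Pi_{y-w},\Pi_y,\Pi_{y+w}$. By convexity, for $a=y+tw$,
$$
(1-t)\Pi_y+t\Pi_{y+w}\subseteq\Pi_a,\qquad\Pi_a+t\Pi_{y-w}\subseteq(1+t)\Pi_y .
$$
Therefore $F_a\subseteq\Pi_a+hB\subseteq G_a$. A point of $Q$ of height $a$ is an extreme point of the section $\Pi_a$. By (\ref{cancel}), it belongs to $R$.

The function $f(y)=\Phi(\Pi_y)$ is concave and bounded on $[y_-,y_+]$. From the concavity of $\Phi$ and the inclusion $G_a+tC_-\subseteq(1+t)(C+4hB)$, we obtain
\begin{align*}
\Phi(F_a)&\ge(1-t)f(y)+tf(y+w)-O(h),\\
\Phi(G_a)&\le(1+t)f(y)-tf(y-w)+O(h).
\end{align*}
Using (\ref{steiner}), we get
$$
\vol\big(G_a\setminus F_a^{(h)}\big)\ll\Delta(y)+h,\qquad{\rm where}\quad\Delta(y)=2f(y)-f(y-w)-f(y+w)\ge0 .
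$$
Since $f$ is concave and bounded on the triple of $I$, its slopes on the double of $I$ are $O(1/r)$. The sum of $\Delta(y)$ over all $w$-intervals in $I$ telescopes, and so it is $O(w/r)=O(\rho)$. Each $w$-interval contains $O((\rho/\delta)^\sigma)$ layers. By (\ref{intens}), the expectation in (\ref{regions}) for this region is
$$
\ll\delta^{-k}\big((\rho/\delta)^\sigma\rho+\delta^{-\sigma}h\big)=2\delta^{-s}h=2M .
$$
Now (\ref{regions}) gives the required bound. \qed\\

{\bf End of the proof of Theorem 1.} Almost surely, the base points of $P_0$ are in general position in $\RR^k$, and any $k+2$ points of $P_0$ which are not all in one layer are affinely independent. Indeed, the determinants in question are nonzero polynomials in the base points. Fix a set $P_0$ with these properties for which Lemmas 3 and 4 hold.

Let $Q\subseteq P_0$ be weakly convex, and suppose that $x\in Q$ is not a vertex of $\conv Q$. Then $x$ lies in a supporting hyperplane of $\conv Q$. By Carath\'eodory's theorem, it is a convex combination of at most $k+1$ other points of $Q$ in this hyperplane. By the choice of $P_0$, these points and $x$ are $k+2$ points of one layer, and the hyperplane is horizontal. Thus all points of $Q$ outside its highest and lowest layers are vertices.

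Now move the points of each layer vertically as in Lemma 1, with a sufficiently small $\eta$. Every weakly convex subset of the new set has
$$
\ll\con(P_0)+\delta^{-k(k-1)/(k+1)}\ln n\ll n^\alpha\ln^2n
$$
points. A further small perturbation puts the set in general position in $\RR^{k+1}$ and preserves this bound.

Finally, apply Lemma 1, followed by a small perturbation into general position, $d-k-1\le d-2$ times. Each application multiplies the bound by $O(\ln n)$. All displacements can be taken much smaller than $\delta$, so the resulting set $P\subset\RR^d$ is still $\gamma$-regular, with a constant depending only on $d$ and $\gamma$. This proves Theorem 1. \qed

\subsection{A random convex surface. Proof of Theorem 2}

We may assume that $n$ is large. Scale $P$ so that its smallest distance is a dyadic number $\delta$ and $1/2<\diam P\le1$. Then $n\asymp\delta^{-s}$.

It suffices to treat the case $\sigma\ge\sigma_0$. Indeed, let $\sigma<\sigma_0$ and $A=A(\sigma_0-\sigma,\delta)$. The set $P\times A\subset\RR^{d+1}$ is regular with parameter $1/(k+\sigma_0)$, and $\con(P\times A)\le\#A\cdot\con(P)$. The theorem for $P\times A$ gives, for every $\epsilon>0$,
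$$
\con(P)\gg\delta^{\sigma_0-\sigma}\,\delta^{-(k+\sigma_0)+2k/(k+1)+\epsilon}=\delta^{-s\alpha+\epsilon}.
$$

So let $\sigma\ge\sigma_0$. Take $h$ and $\rho$ from (\ref{hrho}). Then $\delta\le\rho$, $h=o(\delta)$, and $\sigma\ge1/3$ if $k\ge2$. Fix a positive integer $J$, and put $L=\ln(1/\delta)$. From now on the constants may depend on $d,\gamma,K$ and $J$. We write $U\lesssim U'$ if $U\le L^{C}U'$ for such a constant $C$. We will prove that
\begin{equation}\label{goal}
\con(P)\gtrsim h^{5/J}\delta^{-s}h .
\end{equation}
Since $\delta^{-s}h\asymp n^\alpha$ and $J$ is arbitrary, this is enough.

The next two lemmas are discrete forms of the classical projection and slicing arguments (see [Ma]).\\

{\bf Lemma 5.} {\it There is a nonempty set $X\subset[0,1/(k+1))^{k+1}$ with $\con(X)\le\con(P)$ such that, for all dyadic $r\in[\delta,1]$ and all $r$-cubes $Q$ which meet $X$,}
\begin{equation}\label{Xreg}
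(r/\delta)^s\lesssim\#(X\cap Q)\lesssim(r/\delta)^s .
\end{equation}

{\bf Proof.} Let $\pi$ be a $(k+1)\times d$ matrix with independent entries, uniformly distributed in $[-c,c]$. Here $c=c(d)$ is so small that a translate of $\pi(P)$ lies in $[0,1/(k+1))^{k+1}$. Almost surely $\pi$ is injective on $P$, and $\PP(|\pi v|\le r)\ll(r/|v|)^{k+1}$. Since $s\le k+1$, for $x\in P$ and $r\ge\delta$ we have
$$
\EE\,\#\{x'\in P:|\pi(x'-x)|\le(k+1)r\}\ll\sum_{w\ge r}(w/\delta)^s(r/w)^{k+1}\ll L(r/\delta)^s,
$$
where $w\le 1$ runs over dyadic numbers. By Markov's inequality, there is an injective $\pi$ for which, for at least half of the points $x$, these counts are at most $L^3(r/\delta)^s$ for all dyadic $r\in[\delta,1]$. The translated images of these points satisfy the upper bound in (\ref{Xreg}).

By the lower bound in (\ref{reg}), these images meet $O(r^{-s})$ $r$-cubes. As long as some nonempty $r$-cube, $\delta\le r\le 1$, contains fewer than $L^{-2}(r/\delta)^s$ points, delete its points. Altogether we delete $O(L^{-1}\delta^{-s})<n/2$ points. Let $X$ be the remaining set. The preimage in $P$ of a subset of $X$ in convex position is in convex position. \qed\\

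Let $W\ge1$ be a power of $L$, to be fixed in Lemma 8. For $x=(u,y)\in X$ and $\xi\in\RR^k$, put
$$
T(x,\xi,t)=\{(u',y')\in X\;:\;|y'-y-\xi\cdot(u'-u)|\le L^2t\}.
$$
Let $Q_r(x)$ be the $r$-cube containing $x$. We say that $\xi$ is {\sf good for} $x$ if
$$
N_t\big(T(x,\xi,t)\cap Q_r(x)\big)\le W(r/t)^{s-1}\qquad{\rm for\; all\; dyadic}\quad\delta\le t\le r\le1 .
$$

{\bf Lemma 6.} {\it For every $x\in X$, the set of $\xi$ with $|\xi|\le L$ which are not good for $x$ has volume at most $L^C/W$, where $C$ does not depend on $W$.}\\

{\bf Proof.} Fix $t\le r$, a $t$-cube $Q$ and a point $x'=(u',y')\in X\cap Q$. Let $w=\max(t,|x'-x|)$. If $|\xi|\le L$ and $T(x,\xi,t)$ meets $Q$, then $|y'-y-\xi\cdot(u'-u)|\ll L^2t$. For $w\ge L^3t$ this forces $|u'-u|\gg w/L$, and then $\xi$ lies in a strip of width $\lesssim t/w$. Hence, for every $w$, the set of such $\xi$ has volume $\lesssim t/w$.

By (\ref{Xreg}), the points of $X$ within distance $w$ of $x$ meet $\lesssim(w/t)^s$ $t$-cubes. Summing over dyadic $w\ll r$, we obtain
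$$
\int_{|\xi|\le L}N_t\big(T(x,\xi,t)\cap Q_r(x)\big)\,d\xi\lesssim(r/t)^{s-1}.
$$
We apply Markov's inequality to each of the $O(L^2)$ pairs $(t,r)$. \qed\\

{\bf The tree of cells.} Put
$$
\lambda=h^{1/J},\qquad h_j=\lambda^j,\qquad\rho_j=h_j^{1/(1+\sigma)}\qquad(0\le j\le J).
$$
Note that $\lambda$ is a fixed positive power of $\delta$. We define a nonrandom rooted tree with levels $0,\dots,J$, whose vertices are called {\sf cells}. A cell carries an ellipsoid $S\subset\RR^k$ and a set $Y\subseteq X$ whose base points lie in $S$. The root is $(B,X)$. For a cell $(S,Y)$ of level $j$, let $b$ be the smallest semiaxis of $S$, and let
$$
\theta=\lambda^2b\,h_j^{-1/2}\quad{\rm if}\;\;k\ge2,\qquad\theta=\lambda^2\quad{\rm if}\;\;k=1 .
$$
The cell is {\sf wide} if $b\ge\lambda^{-2}\rho_j$, and {\sf narrow} otherwise. The root is narrow. For $j<J$ the children of the cell are arranged in {\sf families}, as follows.

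A narrow cell has one family. We apply Lemma 2 to $S$ and the base points of $Y$, with $\nu=0$. The children are $(S_i,Y_i)$, where $Y_i$ consists of the points of $Y$ over $V_i$.

For a wide cell, let $t$ be the dyadic number in $[\lambda^2b,2\lambda^2b)$. Then $t\ge\rho_j\ge\max(\delta,h_j)$. A {\sf grid function} of the cell is an affine function $\tilde\ell$ on $\RR^k$ with $\nabla\tilde\ell\in\theta\ZZ^k$ and $|\nabla\tilde\ell|\le L$, whose value at the center of $S$ is in $t\ZZ$. Each grid function gives one family. Put
\begin{align*}
T&=\{(u,y)\in Y\;:\;|y-\tilde\ell(u)|\le Lt\},\\
Y'&=\{x\in T\;:\;N_t(T\cap Q_r(x))\le W(r/t)^{s-1}\;\;{\rm for\; all\; dyadic}\;\; r\in[t,1]\}.
\end{align*}
Choose one point of $Y'$ in each $t$-cube which meets $Y'$, and let $\nu$ be the sum of the unit masses at the base points of the chosen points. We apply Lemma 2 to $S$, the base points of $Y'$, and $\nu$. The children are $(S_i,Y_i)$, where $Y_i$ consists of the points of $Y'$ over $V_i$.

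In both cases a child also carries the function $g_i$ and the color given by Lemma 2. By Lemma 2(a), the smallest semiaxis $b'$ of a child satisfies $\lambda b\ll b'\ll\lambda^{1/2}b$, and $b'\asymp\lambda^{1/2}b$ if the parent is narrow. By induction, every cell of level $j$ satisfies
\begin{equation}\label{shape}
\diam S\ll h_j^{1/2},\qquad b\gg\rho_j,\qquad\vol S\ll h_j^{(k-1)/2}b,\qquad\theta\ll\lambda^2 .
\end{equation}
Moreover,
\begin{equation}\label{mono}
\theta({\rm child})\ll\theta({\rm parent}),\qquad{\rm and}\qquad b\le\lambda^{-3}\rho_j\;\;\mbox{if the parent is narrow}.
\end{equation}
For $Z\subseteq X$ and dyadic $w\in[\delta,1]$, we put
$$
m_w(Z)=w^{s-1}N_w(Z),\qquad m(Z)=\min_w m_w(Z).
$$

{\bf Lemma 7.} {\it If a cell $(S,Y)$ of level $J$ has a wide parent, then $m(Y)\vol S\lesssim\lambda^{-6}h^k$.}\\

{\bf Proof.} Let $S_j,Y_j,b_j,t_j,Y'_j$ be the data on the branch leading to this cell. Let $i\ge1$ be the least index such that the cells of levels $i,\dots,J-1$ on this branch are all wide.

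The set $Y_i'$ lies over $S_i$, within vertical distance $b_i$ of a hyperplane of slope at most $L$. So it meets $\lesssim b_i^{-k}\vol S_i$ cubes of a dyadic side $r\asymp b_i$. By the definition of $Y_i'$, we have $m_{t_i}(Y_i')\le Wm_r(Y_i')\lesssim b_i^{\sigma-1}\vol S_i$. From (\ref{shape}) and (\ref{mono}) we get
$$
m_{t_i}(Y_i')\vol S_i\lesssim h_i^{k-1}b_i^{1+\sigma}\le\lambda^{-6}h_i^k .
$$

Let $i\le j<J$. Since $t_j\ll\lambda b_{j+1}$, the chosen point of any $t_j$-cube which meets $Y_{j+1}$ lies over $2S_{j+1}$. By Lemma 2(b),
$$
m_{t_j}(Y_{j+1})\vol S_{j+1}\le C_0\lambda^k\,m_{t_j}(Y_j')\vol S_j .
$$
If $j+1<J$, then $t_{j+1}\le t_j$, and the definition of $Y'_{j+1}$ with $r=t_j$ gives
$$m_{t_{j+1}}(Y_{j+1}')\le Wm_{t_j}(Y_{j+1}).$$
Combining these inequalities, we obtain $m_{t_{J-1}}(Y)\vol S\lesssim\lambda^{-6}h^k$. \qed\\

{\bf The random choice of cells.} Put
$$
C_1=C_0+3,\quad c_1=\frac1{4C_0C_1},\quad H_j=c_1^jh_j,\quad q=\lceil C_0\ln(1/\lambda)\rceil,\quad p=\frac{c_1\lambda}{C_1q}.
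$$
For $0\le j<J$, take independent uniformly distributed random variables
$$\chi_j\in\{1,\dots,q\},\qquad\beta_j\in B,\qquad\omega_j\in[-C_1,C_1].$$
For each cell fix an affine bijection $\tau_S:S\to B$, which is the identity for the root.

We now define the {\sf active} cells, each with an affine function $\ell$. The root is active, with $\ell=0$. Let $(S,Y)$ be an active cell of level $j<J$, with function $\ell$. If it is narrow, take its only family. If it is wide, round $\nabla\ell$ and the value of $\ell$ at the center of $S$ to obtain a grid function $\tilde\ell$, and take the family of $\tilde\ell$. The children of color $\chi_j$ in this family are declared active, with the functions
\begin{equation}\label{ell}
\ell_i(u)=\ell(u)+H_j\big(g_i(u)+\beta_j\cdot\tau_S(u)+\omega_j\big).
\end{equation}
The active cells of one level carry disjoint subsets of $X$.

By Lemma 2(c) and (a), we have $|(\nabla\ell_i-\nabla\ell)\cdot v|\le C_1H_j\|v\|_S$ and $H_{j+1}\|v\|_{S_i}\le\frac12H_j\|v\|_S$. Hence the function $\ell^*$ of any active descendant of $(S,Y)$ satisfies
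\begin{equation}\label{drift}
|(\nabla\ell^*-\nabla\ell)\cdot v|\le2C_1H_j\|v\|_S\qquad{\rm for\; all}\;\; v.
\end{equation}
In particular, all gradients have length at most $2C_1$, so the rounding is always possible.

For a wide cell we have $h_j/b\le\theta$. For $k=1$ this is clear, and for $k\ge2$ it follows from $\rho_j^2\ge h_j^{3/2}$, because $\sigma\ge1/3$. Thus, for a wide active cell,
\begin{equation}\label{round}
|\nabla\ell^*-\nabla\tilde\ell|\le C_2\theta,\qquad{\rm and}\qquad|\ell-\tilde\ell|\ll t+\theta\diam S\ll t\quad{\rm on}\;\; S,
\end{equation}
with a constant $C_2$.

For a constant $C$, call a cell $C$-{\sf compatible} with $(x,\xi)$ if its set contains $x$ and, at each wide proper ancestor, the grid function leading to this cell satisfies $|\xi-\nabla\tilde\ell|\le C\theta$, with the value $\theta$ of that ancestor. Given $(x,\xi)$ and an ancestor, there are $O(1)$ possibilities for $\nabla\tilde\ell$. Since $x\in T$, there are then $O(L)$ possibilities for $\tilde\ell$. In each family at most one child contains $x$. Therefore
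\begin{equation}\label{compat}
\mbox{each pair $(x,\xi)$ is $C$-compatible with $O(L^J)$ cells.}
\end{equation}

A point $x=(u,y)$ is {\sf alive} in a cell of level $j$ if the cell is active, its set contains $x$, and the functions $\ell^{(0)},\dots,\ell^{(j)}$ on the branch leading to it satisfy $|y-\ell^{(i)}(u)|\le H_i$ for all $i\le j$. By (\ref{round}), the cell is then $C_2$-compatible with $(x,\nabla\ell^{(j)})$. All points of $X$ are alive in the root. A point $x$ is {\sf selected} if it is alive in a cell of level $J$ and $\nabla\ell^{(J)}$ is good for $x$.\\

{\bf Lemma 8.} {\it For every cell $\Gamma$ of level $j\ge1$, every $x\in X$ and every measurable $E\subseteq\RR^k$,
\begin{equation}\label{dens}
\PP\big(x\mbox{ is alive in }\Gamma,\;\nabla\ell^{(j)}\in E\big)\le p^j\vol E/\vol B .
\end{equation}
If $W$ is a sufficiently large fixed power of $L$, then each $x\in X$ is selected with probability at least $p^J/2$.}\\

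{\bf Proof.} Consider one step (\ref{ell}) with $u\in S$ and $|y-\ell(u)|\le H_j$. The inequality $|y-\ell_i(u)|\le H_{j+1}$ means that $\omega_j$ lies in an interval of length $2c_1\lambda$. The midpoint of this interval has absolute value at most $C_0+2$, so the interval is contained in $[-C_1,C_1]$. Hence, for any value of $\beta_j$, the probability that this inequality holds and that $\chi_j$ is the color of the given child is exactly $p$.

To prove (\ref{dens}), we may assume that the set of $\Gamma$ contains $x$. Define functions along the fixed branch leading to $\Gamma$ by (\ref{ell}), whether or not the roundings follow this branch. Given all $\beta_i$, the conditions on the colors and the heights hold with probability $p^j$. The gradient of the last function is $\beta_0$ plus a function of $\beta_1,\dots,\beta_{j-1}$. It lies in $E$ with probability at most $\vol E/\vol B$. This proves (\ref{dens}).

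Apply (\ref{dens}) to the set of $\xi$ such that $|\xi|\le2C_1$, $\xi$ is not good for $x$, and $\Gamma$ is $C_2$-compatible with $(x,\xi)$. Sum over all $\Gamma$ of level $j$. By (\ref{compat}) and Lemma 6, the probability that $x$ is alive at level $j$ with a gradient which is not good for $x$ is $O(p^jL^{J+C}/W)$. None of these constants depends on $W$. We fix $W$ so that this probability is at most $p^j/L$ for $1\le j\le J$.

Suppose that $x$ is alive in a wide cell of level $j<J$ and that $\nabla\ell$ is good for $x$. By (\ref{round}) and the inequality $H_j\le t$, we have $x\in T\subseteq T(x,\nabla\ell,t)$. Hence $x\in Y'$, and $x$ belongs to a child in the chosen family. For a narrow cell this is always so. Thus the probability $p_j$ that $x$ is alive at level $j$ satisfies $p_0=1$ and $p_{j+1}\ge p(p_j-p^j/L)$. It follows that $x$ is selected with probability at least $p^J(1-(J+1)/L)$. \qed\\

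{\bf Lemma 9.} {\it Points which are alive in distinct cells of level $J$ are in convex position.}\\

{\bf Proof.} Let $x=(u,y)$ be one of these points, and let $\ell^*$ be the function of its cell. Let $f$ be the affine function with $\nabla f=\nabla\ell^*$ and $f(u)=y$. We show that each of the other points $x'=(u',y')$ satisfies $y'>f(u')$.

Let the branches of $x$ and $x'$ separate after level $j$. They pass through two children $i\ne i'$, respectively, of the same family and the same color. Put $R=1+\|u'-z_i\|_{S_i}$. Then $\|u'-u\|_{S_i}\le R$, and (\ref{drift}) gives
$$
f(u')\le\ell_i(u')+H_{j+1}(1+2C_1R).
$$
On the other hand, by (\ref{ell}) and Lemma 2(d),
$$
y'\ge\ell_{i'}(u')-H_{j+1}\ge\ell_i(u')+C_0^{-1}\lambda H_jR-H_{j+1}.
$$
Since $C_0^{-1}\lambda H_j=4C_1H_{j+1}$, we get $y'-f(u')\ge H_{j+1}(2C_1R-2)>0$. \qed\\

It remains to show that the selected points occupy many cells. For a cell $\Gamma=(S,Y)$ of level $J$, a point $x=(u,y)\in Y$ and $\xi\in\RR^k$, let $n_\Gamma(x,\xi)$ be the number of points $x'=(u',y')\in Y$ such that
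\begin{equation}\label{pair}
\xi\;\;\mbox{is good for}\;\; x'\qquad{\rm and}\qquad|y'-y-\xi\cdot(u'-u)|\le2h .
\end{equation}

{\bf Lemma 10.} {\it Let $\Theta\subset\{|\xi|\le L\}$ be a cube of side $\theta=\theta(\Gamma)$. Then the mean value of $n_\Gamma(x,\xi)$ over $\xi\in\Theta$ is $\lesssim\lambda^{-5}$.}\\

{\bf Proof.} By (\ref{Xreg}), there are $\lesssim1$ points with $|x'-x|\le\delta$. Fix a dyadic $r\in[\delta,1]$. Let $Z$ be the set of $x'\in Y$ with $r/2<|x'-x|\le r$ which satisfy (\ref{pair}) for some $\xi\in\Theta$. We may assume that $Z$ is not empty. Since $h=o(\delta)$, each $x'\in Z$ has $|u'-u|\gtrsim r$. Hence $r\lesssim\diam S$, and (\ref{pair}) holds on a proportion $\lesssim h/(\theta r)$ of $\Theta$.

Let $t$ be the least dyadic number with $t\ge\max(\theta r,\delta)$. By (\ref{shape}) and the inequality $\delta\le\rho$, we have $t\le r$ and $t\lesssim b$. For every $\xi\in\Theta$, the set $Z$ is within vertical distance $O(t)$ of the hyperplane through $x$ with gradient $\xi$. Thus $Z\subseteq T(x',\xi,t)$ for all $x'\in Z$ and $\xi\in\Theta$.

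Each $x'\in Z$ has a good $\xi\in\Theta$. It follows that $N_t(Z)\le W(w/t)^{s-1}N_w(Z)$ for dyadic $w\in[t,1]$. By (\ref{Xreg}), we get $\#Z\lesssim\delta^{-s}t\,m_w(Z)$. For $\delta\le w<t$ the same inequality follows directly from (\ref{Xreg}). So the contribution of $Z$ to the mean value is
\begin{equation}\label{contr}
\lesssim\delta^{-s}t\,m(Z)\,\frac{h}{\theta r}=h^{-\kappa}m(Z)\,\frac t{\theta r}.
\end{equation}

The set $Z$ lies over $S$, within vertical distance $\lesssim b$ of a hyperplane of slope at most $L$, and $S$ lies in a strip of width $2b$. Therefore
\begin{equation}\label{two}
m(Z)\lesssim b^{\sigma-1}\vol S\qquad{\rm and}\qquad m(Z)\lesssim r^{k-1}b^\sigma .
\end{equation}
Here we take $w\asymp b$, except in the second bound for $r<b$, where we take $w=r$.

Suppose first that $k=1$ or $\theta r\ge\delta$. Then $t/(\theta r)\ll\lambda^{-2}$. If the parent of $\Gamma$ is narrow, then (\ref{two}), (\ref{shape}) and (\ref{mono}) give
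$$
m(Z)\lesssim h^{(k-1)/2}b^\sigma\le\lambda^{-3}h^{(k-1)/2}\rho^\sigma=\lambda^{-3}h^\kappa .
$$
If the parent is wide, we multiply the first bound in (\ref{two}) by the bound of Lemma 7:
$$
m(Z)^2\lesssim\lambda^{-6}h^kb^{\sigma-1}\ll\lambda^{-6}h^k\rho^{\sigma-1}=\lambda^{-6}h^{2\kappa}.
$$
In both cases (\ref{contr}) is $\lesssim\lambda^{-5}$.

Now let $k\ge2$ and $\theta r<\delta$. Then $t=\delta$. We use the second bound in (\ref{two}), together with $r\lesssim h^{1/2}$ and $\delta\le\rho\ll b$:
$$
m(Z)\frac t{\theta r}\lesssim\lambda^{-2}r^{k-2}h^{1/2}\,\delta\,b^{\sigma-1}\lesssim\lambda^{-2}h^{(k-1)/2}\rho^\sigma=\lambda^{-2}h^\kappa .
$$
So (\ref{contr}) is $\lesssim\lambda^{-2}$. We finish by summing over the $O(L)$ values of $r$. \qed\\

{\bf End of the proof of Theorem 2.} Let $U_0$ be the number of active cells of level $J$ which contain a selected point, and let $U_1$ be the number of selected points. Let $U_2$ be the number of ordered pairs of selected points, not necessarily distinct, which are alive in the same cell of level $J$. By Lemma 8,
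$$\EE U_1\ge p^J\#X/2.$$

For a cell $\Gamma$ of level $J$, let $E(x,\Gamma)$ be the set of $\xi$ with $|\xi|\le2C_1$ such that $\Gamma$ is $C_2$-compatible with $(x,\xi)$. If $x$ and $x'$ are selected in $\Gamma$, then $\xi=\nabla\ell^{(J)}$ lies in $E(x,\Gamma)$ and satisfies (\ref{pair}). By (\ref{dens}),
$$
\EE U_2\ll p^J\sum_{x\in X}\sum_\Gamma\int_{E(x,\Gamma)}n_\Gamma(x,\xi)\,d\xi .
$$
Let $E'(x,\Gamma)$ be the union of the cubes of the grid with step $\theta(\Gamma)$ which meet $E(x,\Gamma)$. By Lemma 10, the last integral is $\lesssim\lambda^{-5}\vol E'(x,\Gamma)$. By (\ref{mono}), there is a constant $C_3$ such that $\Gamma$ is $C_3$-compatible with $(x,\xi)$ for all $\xi\in E'(x,\Gamma)$. All these sets lie in a fixed ball, so (\ref{compat}) gives $\sum_\Gamma\vol E'(x,\Gamma)\ll L^J$. Hence
$$\EE U_2\lesssim\lambda^{-5}p^J\#X.$$

By the Cauchy--Schwarz inequality, $U_1\le(U_0U_2)^{1/2}$, and so $(\EE U_1)^2\le\EE U_0\cdot\EE U_2$. Since $p^J\gtrsim h$ and $\#X\gtrsim\delta^{-s}$, we obtain
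$$
\EE U_0\gtrsim\lambda^5p^J\#X\gtrsim h^{5/J}\delta^{-s}h .
$$
By Lemmas 5 and 9, $\con(P)\ge\con(X)\ge U_0$ for every outcome of the random choices. This gives (\ref{goal}) and proves Theorem 2. \qed

\end{document}
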